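# SINGLE-EXPONENT SCALING OF GROWING SURFACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kardar-Parisi-Zhang equation with smooth Gaussian noise is analyzed without any scaling hypothesis. Height differences are proved to be free of multiscaling in every dimension and at every coupling. Up to a fixed microscopic shift, their $k$-th moment is at most $k!$ times the $k$-th power of the first, and their products factorize up to universal constants. For $d\ge2$, the roughness exponent exists exactly when the growth velocity of $e^{qh}$ departs from the mean velocity as a power $q^{k_0}$ for $q\to0$, and then $\chi=2/(k_0+2)$. This is Lässig's quantization formula with a real $k_0$. The dissipative terms that were thought to make $k_0$ an odd integer are computed in closed form and cancel at every order. The value of $k_0$ is not determined.

---

Scale invariance far from equilibrium comes in two kinds. In a turbulent fluid, rare violent events control the high moments of velocity differences, and each moment has its own exponent. A growing surface is believed to be simpler, with one exponent for all moments of its height differences. This is not automatic, since it fails for surfaces grown with heavy-tailed noise [1]. Beyond one dimension, the belief has rested on simulations.

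This Letter treats the Kardar-Parisi-Zhang equation [2] for a $d$-dimensional surface, in units that leave the noise as the only parameter:

$$\partial_t h=\tfrac12\nabla^2h+\tfrac12(\nabla h)^2-\tfrac12R(0)+\eta,\qquad h(x,0)=0. \tag{1}$$

The noise is centered and Gaussian, with

$$\langle\eta(x,t)\eta(x',t')\rangle=\delta(t-t')R(x-x'). \tag{2}$$

The covariance $R$ is smooth and isotropic, vanishes for $|x|>1$, and has arbitrary amplitude. The quantities of interest are

$$\delta h=h(x,t)-h(0,t),\qquad W_t(r)=\langle|\delta h|\rangle,\qquad r=|x|. \tag{3}$$

The stationary roughness is $W(r)=\limsup_{T\to\infty}T^{-1}\int_0^TW_t(r)\,dt$. The roughness exponent, if it exists, is defined by $W(r)+1=r^{\chi+o(1)}$.

Lässig [3] assumed an operator product expansion without multiscaling and a stationary state without up-down symmetry. From a dissipative anomaly in the equation of motion of $e^{qh}$, he inferred

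$$\chi=\frac{2}{k_0+2} \tag{4}$$

with $k_0$ odd, and selected $\chi=2/5$ for $d=2$ and $\chi=2/7$ for $d=3$. Later lattice simulations support a single exponent but not these values. They give $0.3869(4)$ for $d=2$ [4] and $0.3135(15)$ for $d=3$ [5].

Rigorous work has had to face the question of multiscaling as well. The scaling relations of Chatterjee and of Auffinger and Damron [6] assume that exponents defined by tails and by variances agree. Basu, Sidoravicius, and Sly [7] proved concentration on the scale of the standard deviation for planar, rotationally invariant first-passage percolation, which corresponds to $d=1$. Armstrong and Bou-Rabee [8] bound the fluctuations of such models in every dimension by a power below $1/2$. I know of no earlier proof of single-exponent scaling of height differences for $d\ge2$.

Here I prove three statements, none of which assumes scaling. The first is the main one.

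**(I)** *For every $d\ge1$, $t$, and $x$, put $w=W_t(r)+2\ln2$. Then*

$$W_t^k\le\langle|\delta h|^k\rangle\le\Gamma(k+1)\,w^k\qquad(k\ge1), \tag{5}$$

$$\langle e^{q\,\delta h}\rangle\le\frac1{1-q^2w^2}\qquad(|q|w<1), \tag{6}$$

$$\mathrm{Prob}(|\delta h|\le a)\le\frac{4(a+\ln3)}{W_t}\qquad(a>0). \tag{7}$$

*Let $\delta h_1,\dots,\delta h_m$ be equal-time differences between arbitrary pairs of points, with mean absolute values $W_i\ge18m$. For $k_i>0$ with $K=\sum_i k_i\ge1$,*

$$\frac12\prod_i\Big(\frac{W_i}{16m}\Big)^{k_i}\le\Big\langle\prod_i|\delta h_i|^{k_i}\Big\rangle\le\Gamma(K+1)\prod_i(W_i+2\ln2)^{k_i}. \tag{8}$$

The constants do not depend on the dimension, the coupling, or the positions of the points. The pairs in (8) may be nested on widely different scales, as in an operator product expansion.

The second statement identifies the exponent. For $0<q\le1$, define the velocities

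$$u(q)=\lim_{t\to\infty}\frac{\ln\langle e^{qh}\rangle}{qt},\qquad u_0=\lim_{t\to\infty}\frac{\langle h\rangle}{t},\qquad\epsilon(q)=u(q)-u_0. \tag{9}$$

These limits are shown below to exist. Let $S(r)$ be the smallest $S\ge2$ with $\epsilon(1/S)\le S^2/r^2$.

**(II)** *For $d\ge2$ and all large $r$,*

$$\frac{S(r)}{C\ln^2r}\le W(r)+1\le C\,S(r)\ln r. \tag{10}$$

*Hence $\chi$ exists if and only if $k_0=\lim_{q\to0}\ln\epsilon(q)/\ln q$ exists in $[1,\infty]$, and then (4) holds. In that case the standard deviation of $h$ is at most $t^{\chi/z+o(1)}$, with $z=2-\chi$, and it has this order if $\chi>0$.*

Throughout, $C$ and $c$ are positive constants depending only on $d$ and $R$. A relation between the small-$q$ behavior of $\langle e^{qh}\rangle$ and the exponents goes back to the replica arguments of Kardar and Zhang [9]. Statement (II) proves it for the stationary roughness.

**(III)** *For $0<q<1$, the nonlinear term of (1), including the constant, contributes $u(q)/(1-q)$ to the velocity $u(q)$. Dissipation and noise together contribute $-q\,u(q)/(1-q)$.*

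The proofs start from the Feynman-Kac formula [10],

$$Z(x,t)\equiv e^{h(x,t)}=E_b\,e^{H(x+b)},\qquad H(X)=\int_0^t\eta(X_{t'},t-t')\,dt'-\tfrac12R(0)t, \tag{11}$$

where $E_b$ averages over a Brownian path $b$ starting at $0$. Because $\eta$ is white in time, translating each time slice by its own fixed vector preserves its law. This is the extended form of Galilean invariance [11].

It is convenient to reduce (11) to finitely many variables. Divide $[0,t]$ into $N$ steps and replace the integral in $H$ by $\sum_jV_j(X_{jt/N})$. The $V_j$ are independent centered Gaussian fields with covariance $(t/N)R_N$. Here $R_N$ is a finite sum of cosines with nonnegative coefficients, $R_N(0)=R(0)$, and $R_N\to R$ locally uniformly. Each $V_j$ is translation invariant in law, and $H$ is an affine function of a finite standard Gaussian vector $\xi$.

Any finite family of values $Z(x_i,t)$ converges in law as $N\to\infty$. Indeed, replacing $E_b$ by the mean over $n$ independent paths makes a mean square error of at most $e^{R(0)t}/n$, uniformly in $N$. For fixed paths, the energies are Gaussian and their covariances converge. Jensen's inequality bounds all positive and negative moments of $Z$ uniformly in $N$, so these converge too. The same holds with Brownian bridges in place of $b$.

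The key to (I) is that the function

$$\Pi(a_1,\dots,a_n)=\Big\langle\frac{Z(0,t)}{Z(0,t)+\sum_{i=1}^ne^{-a_i}Z(x_i,t)}\Big\rangle \tag{12}$$

is *log-concave*. It suffices to show this for finite $N$. The path $b=(b_1,\dots,b_N)$, with $b_0=0$, then has density proportional to $e^{-(b,b)/2}$, where

$$(b,\gamma)=\frac Nt\sum_j(b_j-b_{j-1})\cdot(\gamma_j-\gamma_{j-1}).$$

Write the numerator of (12) as an integral over a path $\gamma$, and take this integral outside the noise average. For fixed $\gamma$, substitute $b\to b+\gamma$ in the denominator. The fields $V_j(\cdot+\gamma_j)$ may be replaced by $V_j$, since they have the same joint law. The weight $e^{-(\gamma,\gamma)/2}$ and the normalization of the path measure now cancel between numerator and denominator. With $x_0=0$ and $a_0=0$, this leaves

$$\Pi=\int d\gamma\,\Bigg\langle\frac{e^{H(0)}}{\sum_{i=0}^n\int db\;e^{-a_i-(b,b)/2-(b,\gamma)+H(x_i+b)}}\Bigg\rangle . \tag{13}$$

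The denominator is a positive superposition of exponentials of affine functions of $(a,\gamma,\xi)$. By Hölder's inequality it is log-convex in these variables jointly. The numerator is log-affine, and the Gaussian density of $\xi$ is log-concave.

Prékopa's theorem [12] states that integrating a log-concave function on $\mathbb R^p\times\mathbb R^n$ over $\mathbb R^p$ gives a log-concave function on $\mathbb R^n$. Integration over $\gamma$ and $\xi$ therefore proves the claim.

Now take $n=1$. Let $L$ be independent of the noise, with the logistic distribution function $1/(1+e^{-a})$, and put $Y=\delta h+L$. Then $\Pi(a)$ is the distribution function of $Y$. The point reflection exchanging $0$ and $x$ preserves the law of the noise, so $Y$ is symmetric. Thus

$$G(a)=\mathrm{Prob}(|Y|>a)=2\Pi(-a)$$

is log-concave for $a\ge0$, with $G(0)=1$. Put $m_1=\langle|Y|\rangle$. Since $L$ has mean zero and $\langle|L|\rangle=2\ln2$, we have $W_t\le m_1\le w$.

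What follows is the classical comparison with an exponential law [13]. The function $\ln G(a)+a/m_1$ is concave and vanishes at $0$. Hence $G(a)-e^{-a/m_1}$ changes sign at most once, from positive to negative, at some $a_*$. Its integral is zero. For increasing convex $f$, it follows that

$$\int_0^\infty f'(a)\big[G(a)-e^{-a/m_1}\big]da=\int_0^\infty\big[f'(a)-f'(a_*)\big]\big[G(a)-e^{-a/m_1}\big]da\le0. \tag{14}$$

So $\langle f(|Y|)\rangle$ is at most its value for an exponential variable of mean $m_1$. Jensen's inequality in $L$ gives $\langle f(|\delta h|)\rangle\le\langle f(|Y|)\rangle$. The choices $f(a)=a^k$ and $f(a)=\cosh qa$ yield the upper bound in (5) and, by symmetry, (6). The lower bound in (5) is Jensen's inequality.

For (7), let $\varphi=\Pi'$ be the density of $Y$. The ratio $\varphi/\Pi$ is nonincreasing, so $\varphi(a)\le2\varphi(0)$ for $a\ge0$, and by symmetry for all $a$. Concavity of $\ln G$ gives $G(a)\le e^{-2\varphi(0)a}$, and hence $2\varphi(0)\le1/m_1$. Therefore $\varphi\le1/W_t$. Since $|L|\le\ln3$ with probability $1/2$,

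$$\tfrac12\,\mathrm{Prob}(|\delta h|\le a)\le\mathrm{Prob}(|Y|\le a+\ln3)\le\frac{2(a+\ln3)}{W_t},$$

which is (7).

The upper bound in (8) follows from Hölder's inequality and (5). By (7), each event $|\delta h_i|\le W_i/16m$ has probability at most $1/2m$. With probability at least $1/2$ none of them occurs, which gives the lower bound. This proves (I).

One consequence is needed later. As $|x|\to\infty$, the covariance between energies of paths from $0$ and from $x$ tends to zero. The sampling argument above then shows that $h(x,t)$ becomes an independent copy of $h(0,t)$. Put $\sigma_t=2+(2\,\mathrm{Var}\,h(0,t))^{1/2}$. Taking this limit in (6) and applying Jensen's inequality to the copy gives

$$\big\langle e^{q(h-\langle h\rangle)}\big\rangle\le\tfrac43\qquad\text{for }|q|\le1/2\sigma_t. \tag{15}$$

I turn to (II). Across a time interval of length $\tau$, the field $Z$ is propagated by a kernel

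$$K_\tau(x,y)=p_\tau(x-y)\,e^{g_\tau(x,y)}.$$

Here $p_\tau$ is the heat kernel and $e^{g_\tau}$ is the average of $e^H$ over bridges from $x$ to $y$. Kernels of disjoint intervals are independent. By Galilean invariance, the law of $g_\tau(x,y)$ does not depend on $x$ or $y$. By time reversal, $K_\tau$ and its transpose have the same law. Define

$$\Phi_\tau(q)=q^{-1}\ln\langle e^{qg_\tau}\rangle,\qquad\Psi_\tau(q)=q^{-1}\ln\langle e^{qh(0,\tau)}\rangle,$$

with the corresponding means as values at $q=0$.

For $0<q\le1$, the reverse Minkowski inequality gives $\Phi_\tau\le\Psi_\tau$. Applied conditionally on the last kernel, it also gives $\Psi_{t+\tau}\ge\Psi_t+\Psi_\tau$. At $q=0$, both follow from Jensen's inequality. Since $-R(0)t/2\le\Psi_t\le0$, the limits (9) exist, and $\Psi_\tau(q)\le\tau u(q)$.

Chen's theorem [14] states that $q^{-1}\ln\langle e^{qF(\xi)}\rangle$ is convex on $\mathbb R$ whenever $F$ is a convex function of a standard Gaussian vector with finite exponential moments. It applies to $h$ and $g_\tau$ at finite $N$, and convexity survives the limit. Thus $\Phi_\tau$ and $\Psi_\tau$ are convex. It follows that $\epsilon$ is convex and nondecreasing on $[0,1]$, with $0\le\epsilon(q)\le qR(0)/2$. In particular, $S(r)\le Cr^{2/3}$ for large $r$.

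A lower bound on $\Phi_\tau$ requires control within a unit cube $Q$, whose corners I denote by $v$. Let $f\ge0$ be independent of $K_1$, and put $U=K_1f$ and $M=p_1*f$. Then, for $0<q\le1$,

$$\langle\sup_QU\mid f\rangle\le C\sum_vM(v),\qquad\langle U(v)^q\mid f\rangle\ge cM(v)^q,\qquad\Big\langle\frac{M(v)}{U(v)}\Bigm|f\Big\rangle\le C. \tag{16}$$

The last two bounds are Jensen's inequality, since $U/M$ is an average of $e^H$.

For the first bound, writing $x\in Q$ as a convex combination of corners gives $p_1(x-y)\le e^{d/8}\max_vp_1(v-y)$. Moreover, $\langle\sup_{x\in Q}e^{g_1(x,y)}\rangle\le C$ uniformly in $y$. To see this, write each bridge as a straight line from $x$ to $y$ plus a bridge from $0$ to $0$. The $x$-derivatives of $H$ are then Gaussian, with variances bounded independently of $y$ and of the bridge. The Sobolev inequality on $Q$ gives the bound.

From (16), by Jensen's inequality and the Cauchy-Schwarz inequality respectively,

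$$\langle\sup_QU^q\rangle\le C\sum_v\langle U(v)^q\rangle, \tag{17}$$

$$\sup_QU\le A_Q\max_vU(v),\qquad\langle A_Q^{1/2}\rangle\le C. \tag{18}$$

In (18), $A_Q$ is the product of $\sup_QU/\sum_vM(v)$ and $\sum_vM(v)/U(v)$.

Next, use the block estimate for fractional moments [15]. Decompose $Z(0,n\tau)$ according to the lattice cubes visited at multiples of $\tau\ge2$. The inequality $(\sum a_i)^q\le\sum a_i^q$ and independence of the blocks give

$$\langle Z(0,n\tau)^q\rangle\le\Bigg[\sum_{Q'}\Big\langle\Big(\sup_{x\in Q}\int_{Q'}K_\tau(x,y)\,dy\Big)^q\Big\rangle\Bigg]^n .$$

Apply (17) in $x$, and then in $y$ using the transposed kernel. The bracket is at most

$$C\sum_{y\in\mathbb Z^d}\langle K_\tau(0,y)^q\rangle\le C(\tau/q)^{d/2}e^{q\Phi_\tau(q)}.$$

Letting $n\to\infty$ yields

$$\tau u(q)-\frac Cq\ln\frac\tau q\le\Phi_\tau(q)\le\Psi_\tau(q)\le\tau u(q). \tag{19}$$

For the upper bound in (10), put $S=S(r)$, $\tau=r^2/S$, and $q=1/2S$. Then $\tau\epsilon(2q)\le S$, so $\Phi_\tau(2q)\le\tau u_0+S$. This exponential moment bounds the mean positive part of $g_\tau-\tau u_0$ by $eS$. Convexity and (19) give

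$$\langle g_\tau\rangle\ge2\Phi_\tau(q)-\Phi_\tau(2q)\ge\tau u_0-CS\ln r.$$

Together these imply

$$\langle|g_\tau-\tau u_0|\rangle\le CS\ln r. \tag{20}$$

Jensen's inequality for the probability density $p_\tau(y)$ shows that

$$h(x,t+\tau)=\int p_\tau(y)\big[h(y,t)+g_\tau(x,y)\big]dy-\frac{|x|^2}{2\tau}+J(x),\qquad J(x)\ge0. \tag{21}$$

The mean of $J$ is read off by averaging (21). The term containing $h(y,t)$ drops out of height differences, so

$$W_{t+\tau}(r)\le2\langle|g_\tau-\tau u_0|\rangle+\frac{r^2}{\tau}+2\big[\langle h(0,t+\tau)\rangle-\langle h(0,t)\rangle-\langle g_\tau\rangle\big].$$

The long-time average of $\langle h(0,t+\tau)\rangle-\langle h(0,t)\rangle$ is $\tau u_0$. Hence (20) gives $W(r)\le CS\ln r$.

For the lower bound in (10), choose $\tau$ so that

$$r^2=C_1\,\tau\sigma\ln r,\qquad\sigma\equiv\sigma_\tau, \tag{22}$$

where $C_1$ is a large constant fixed below. Such a $\tau$ exists by continuity. The Gaussian Poincaré inequality gives $\mathrm{Var}\,h(0,\tau)\le R(0)\tau$, so $2\le\tau\le r^2$ for large $r$. Put $\bar w=W(r)+1$. The aim is to show

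$$\sigma\le C\bar w\ln r. \tag{23}$$

We may assume $\bar w\ln r\le\sigma$, since otherwise there is nothing to prove.

Let $\mu$ be the Gibbs measure on paths $X$ that belongs to $Z(0,\tau)$ in (11). For a unit vector $e$ and a time $t'\le\tau$, bound the indicator of $e\cdot X_{t'}>\rho$ by $\exp[\rho(e\cdot X_{t'}-\rho)/\tau]$. The Cameron-Martin formula and Galilean invariance give

$$\mu(e\cdot X_{t'}>\rho)\le\exp\big[-\rho^2/2\tau+h'-h(0,\tau)\big],$$

where $h'$ has the same law as $h(0,\tau)$. Use (15) for both heights and sum over the $2d$ coordinate directions:

$$\mathrm{Prob}\Big(\mu(|X_{t'}|>\rho)>2d\,e^{-c\rho^2/\tau}\Big)\le Ce^{-c\rho^2/\tau\sigma}. \tag{24}$$

This first shows that the surface at time $\tau$ is decorrelated over the distance $r$. The Gaussian interpolation formula [16] reads

$$\mathrm{Cov}\big(h(0,\tau),h(x,\tau)\big)=\int_0^1d\vartheta\int_0^\tau dt'\,\big\langle\mu\otimes\mu_x^\vartheta\,[R(X_{t'}-X'_{t'})]\big\rangle .$$

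Here $\mu_x^\vartheta$ is the Gibbs measure from $x$ in a copy of the noise that has correlation $\vartheta$ with the original. The integrand vanishes unless one of the paths has moved by more than $r/4$. By (24), the covariance is at most $C\tau e^{-cr^2/\tau\sigma}$, which is below $1$ once $C_1$ is large enough. At time $\tau$ we thus have $\langle\delta h^2\rangle\ge(\sigma-2)^2-2$, and (5) gives

$$\sigma\le C\,[W_\tau(r)+1]. \tag{25}$$

It remains to compare $W_\tau$ with the stationary roughness. By the definition of $W$, there is a time $t\ge1$ at which both $W_t(r)$ and $W_{t+\tau}(r)$ are at most $3\bar w$. Since $d\ge2$, every vector $y$ is a sum of at most $2+|y|/r$ vectors of length $r$. Hence $W_t(|y|)+2\ln2\le C\bar w(1+|y|/r)$.

Apply (6) at every point of $\mathbb Z^d$, apply (18) to $Z(\cdot,t)$ in every lattice cube, and add the failure probabilities. With probability at least $0.99$,

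$$h(y,t)-h(0,t)\le B(y)\equiv C\bar w\,(1+|y|/r)\ln(r+|y|)\qquad\text{for all }y. \tag{26}$$

Let $\tilde h$ be the surface grown from a flat state by the noise in $[t,t+\tau]$, and let $\mu$ now denote its Gibbs measure from $0$. Both are independent of $h(\cdot,t)$, and

$$h(0,t+\tau)-h(0,t)=\tilde h(0)+D(0),\qquad D(0)=\ln\mu\big[e^{h(X_\tau,t)-h(0,t)}\big]. \tag{27}$$

By (22) and (24), with probability at least $0.99$,

$$\mu(|X_\tau|>2^jr)\le2d\,e^{-c4^j\sigma\ln r}\qquad\text{for all }j\ge0. \tag{28}$$

On the shell $2^jr<|y|\le2^{j+1}r$, we have $B(y)\le C4^j\bar w\ln r\le C4^j\sigma$. For large $r$, the shells therefore contribute at most $1$ to $\mu[e^{B(X_\tau)}]$. On the events (26) and (28), this gives $D(0)\le C\bar w\ln r$.

In the other direction, Jensen's inequality gives $D(0)\ge\mu[h(X_\tau,t)-h(0,t)]$. Given a measure $\mu$ that satisfies (28), the right side has mean absolute value at most $C\bar w$. By Markov's inequality, $|D(0)|\le C\bar w\ln r$ with probability at least $0.97$. The same holds for the corresponding quantity $D(x)$ at $|x|=r$.

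Subtract (27) at the two points. The height differences at times $t$ and $t+\tau$ are each at most $300\bar w$ in modulus, except with probability $0.01$. Hence

$$|\tilde h(x)-\tilde h(0)|\le C\bar w\ln r$$

with probability greater than $1/2$. By (7), this forces $W_\tau(r)\le C\bar w\ln r$. Together with (25), it proves (23).

Finally, (15) gives $\Psi_\tau(1/2\sigma)\le\tau u_0+\sigma$. By (19) and (22),

$$\epsilon(1/2\sigma)\le\frac{C\sigma\ln r}{\tau}\le\frac{C\sigma^2\ln^2r}{r^2}.$$

Since $\epsilon$ is nondecreasing, $S(r)\le C\sigma\ln r\le C\bar w\ln^2r$. This completes the proof of (10).

For $q<1/2$ with $\epsilon(q)>0$, the definition of $S$ gives $S(r)=1/q$ at $r^{-2}=q^2\epsilon(q)$. If $\epsilon$ vanishes near $0$, then $S$ is bounded and $k_0=\infty$. Thus $\epsilon(q)=q^{k_0+o(1)}$ is equivalent to $S(r)=r^{2/(k_0+2)+o(1)}$, which is (4). The proof also placed $\sigma_\tau$ within powers of $\ln r$ of $S(r)$. By (22), $\sigma_\tau=r^{\chi+o(1)}$ at $\tau=r^{2-\chi+o(1)}$. This proves (II).

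The bounds (5)–(8) pass to any limit law as $t\to\infty$. If a stationary limit exists and $\chi>0$, then (I) and (II) give $\langle|\delta h|^k\rangle=r^{k\chi+o(1)}$ for every $k\ge1$. A pure power law for one of these moments implies pure power laws for all of them.

Statement (III) concerns the step that makes $k_0$ an integer in Ref. [3]. Let $\langle\cdot\rangle_q$ denote the normalized average with weight $e^{qh}$. Itô's formula gives

$$\frac1q\,\partial_t\ln\langle e^{qh}\rangle=\tfrac12\big[\langle(\nabla h)^2\rangle_q-R(0)\big]+\tfrac12\big[\langle\nabla^2h\rangle_q+qR(0)\big]. \tag{29}$$

Translation invariance implies $\nabla^2\langle e^{qh}\rangle=0$, that is, $\langle\nabla^2h\rangle_q=-q\langle(\nabla h)^2\rangle_q$. The second bracket is therefore $-q$ times the first. The long-time average of the left side is $u(q)$, which proves (III). Explicitly, the two terms of (29) have the long-time averages

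$$u_0(1+q+q^2+\cdots)+\frac{\epsilon(q)}{1-q},\qquad\quad-u_0(q+q^2+\cdots)-\frac{q\,\epsilon(q)}{1-q}. \tag{30}$$

These power series are the counterparts, for the regularization (2), of the series in which Ref. [3] locates the anomaly. In the strong-coupling phase, where $u_0<0$, the dissipative series has a nonzero term at every order, even or odd. Each is cancelled by a term from the nonlinearity. What survives is $\epsilon(q)$, and its leading part comes from the nonlinearity alone. An integer $k_0$ would only mean that one of the cancelling pairs has the same order as $\epsilon(q)$. The balance (30) does not require this.

The correlation between slope and height, by which Ref. [3] expresses the lack of up-down symmetry, can be computed in the same way. Apply Itô's formula to $\delta h^2$ and use the point reflection exchanging $0$ and $x$:

$$\tfrac12\partial_t\langle\delta h^2\rangle=\big\langle\delta h\,[\nabla^2h+(\nabla h)^2](x)\big\rangle+R(0)-R(x).$$

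We also have $\tfrac12\nabla^2\langle\delta h^2\rangle=\langle\delta h\,\nabla^2h(x)\rangle+\langle(\nabla h)^2\rangle$ and $\langle(\nabla h)^2\rangle=R(0)+2\partial_t\langle h\rangle$. Combining these gives

$$\big\langle(\nabla h)^2(x)\,\delta h\big\rangle=2\partial_t\langle h\rangle+R(x)+\tfrac12(\partial_t-\nabla^2)\langle\delta h^2\rangle. \tag{31}$$

In a stationary state, the right side is $2u_0+R(x)-\tfrac12\nabla^2\langle\delta h^2\rangle$. Average it over $x$ with a smooth weight of radius $r$. By (5) and (10), $\langle\delta h^2\rangle=O(r^{4/3}\ln^2r)$, so the last two terms vanish as $r\to\infty$. The odd moment tends to $2u_0<0$. Steep parts of the surface thus lie low throughout the strong-coupling phase, whatever the value of $\chi$. This concerns the microscopic slope; I make no claim about the symmetry of the continuum limit.

In summary, Galilean invariance and the Gaussian form of the noise make the function (12) log-concave. This excludes multiscaling of height differences in every dimension, with universal constants, and so proves a central assumption of Ref. [3]. The formula $\chi=2/(k_0+2)$ holds without an operator product expansion, once $k_0$ is read as the order of vanishing of $\epsilon(q)$.

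These results fall short of exact exponents. I have not computed $k_0$, proved that the limit defining it exists, or proved that it is not an integer. It would be an integer if $\epsilon$ had a nonvanishing Taylor expansion at $q=0$, but neither (30) nor (31) supplies such smoothness. The lattice estimates [4,5] correspond to $k_0=3.169(5)$ for $d=2$ and $k_0=4.38(3)$ for $d=3$.

---

[1] A.-L. Barabási, R. Bourbonnais, M. Jensen, J. Kertész, T. Vicsek, and Y.-C. Zhang, Phys. Rev. A **45**, R6951 (1992).

[2] M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[3] M. Lässig, Phys. Rev. Lett. **80**, 2366 (1998); cond-mat/9711037.

[4] A. Pagnani and G. Parisi, Phys. Rev. E **92**, 010101(R) (2015).

[5] E. Marinari, A. Pagnani, and G. Parisi, J. Phys. A **33**, 8181 (2000).

[6] S. Chatterjee, Ann. Math. **177**, 663 (2013); A. Auffinger and M. Damron, arXiv:1211.0992.

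[7] R. Basu, V. Sidoravicius, and A. Sly, arXiv:2312.14143.

[8] S. Armstrong and A. Bou-Rabee, arXiv:2610.42124.

[9] M. Kardar, Nucl. Phys. B **290**, 582 (1987); Y.-C. Zhang, Phys. Rev. B **42**, 4897 (1990).

[10] L. Bertini and N. Cancrini, J. Stat. Phys. **78**, 1377 (1995).

[11] U. Schulz, J. Villain, E. Brézin, and H. Orland, J. Stat. Phys. **51**, 1 (1988).

[12] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973). The theorem was applied to choice probabilities among finitely many alternatives by A. Caplin and B. Nalebuff, Econometrica **59**, 25 (1991). In (12), the numerator is itself a sum over paths, and the change of frame in (13) is what makes the theorem applicable.

[13] R. E. Barlow and F. Proschan, *Mathematical Theory of Reliability* (Wiley, New York, 1965).

[14] W.-K. Chen, arXiv:2311.08351, Theorem 1. It has been applied to polymers by C. Cosco, S. Nakajima, and O. Zeitouni, arXiv:2610.41989, and to spin-glass fluctuations by P. M. Aronow and P. Lopatto, arXiv:2609.09103.

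[15] F. Comets and V. Vargas, ALEA **2**, 267 (2006). The use of approximate subadditivity to control the mean, as in (20), follows K. S. Alexander, Ann. Probab. **25**, 30 (1997).

[16] S. Chatterjee, *Superconcentration and Related Topics* (Springer, Cham, 2014).
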